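\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lal}{\lessapprox}
\newcommand{\FW}{\mathrm{FW}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Derivation of the Pauli-Darwin/Poisswell Equations from Dirac-Maxwell:\\ Optimal Errors and Time Scales}
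\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the Pauli-Darwin and Pauli-Poisswell systems, and a second order Pauli-Darwin system, from the Dirac-Maxwell equation in $\R^3$ as the speed of light $c$ tends to infinity. For well-prepared data of any size the errors on bounded time intervals are $O(c^{-2})$ for the first two models and $O(c^{-4})$ for the third. The latter bound requires a correction of the charge density, and we show that it fails otherwise. If the limiting Schr\"odinger-Poisson solution decays at the linear rate, which it does for an open set of data of arbitrarily large charge, the Dirac-Maxwell solution exists up to times of order $c^4$ and the errors are $O(t/c^2)$ and $O(t/c^4)$. These bounds are optimal: we compute the nonzero limits of the errors at the times $\tau c^2$ and $\tau c^4$. The proofs rest on a stability estimate for Dirac-Maxwell which is uniform in $c$, uses no weights, and loses only powers of $\log t$.
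\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The equations}

We compare a relativistic system of PDE on $\R^3$ with three semi-relativistic models of it. Mass, charge and $\hbar$ are set to $1$, and $\eps=1/c$. All equations are autonomous, and it is convenient to prescribe the data at $t=1$.

With the rest energy subtracted, the Dirac-Maxwell equation in Coulomb gauge for a 4-spinor $\psi$ reads
\begin{align}
i\partial_t\psi&=H\psi,\qquad H=\eps^{-1}\alpha\cdot\pi+\eps^{-2}(\beta-1)+V,\label{DM1}\\
-\Delta V&=|\psi|^2,\label{DM2}\\
(\eps^2\partial_t^2-\Delta)A&=\PP\la\psi,\alpha\psi\ra,\qquad \nabla\cdot A=0.\label{DM3}
\end{align}
The Pauli-Darwin equation for a 2-spinor $u$ is
\begin{align}
i\partial_tu&=\tfrac12(\sigma\cdot\pi)^2u+Vu,\label{P1}\\
-\Delta V&=|u|^2,\qquad -\Delta A=\eps\,\PP\big(J[u]-\eps A|u|^2\big).\label{P2}
\end{align}
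The Pauli-Poisswell equation is obtained by deleting $\PP$ from \eqref{P2}. In the Pauli$_2$-Darwin equation, \eqref{P2} is coupled to
\begin{align}
i\partial_tu&=\tfrac12(\sigma\cdot\pi)^2u+Vu+\eps^2\Big(-\tfrac18\Delta^2+\tfrac18(\Delta V)+\tfrac14\sigma\cdot(\nabla V\times p)+W[u]\Big)u,\label{Q1}\\
-\Delta W[u]&=\tfrac18\Delta|u|^2-\tfrac14\nabla\cdot\Re\la u,(p\times\sigma)u\ra.\label{Q2}
\end{align}
The notations are as follows.
\begin{itemize}
\item $p=-i\nabla$, $\pi=p-\eps A$, $B=\nabla\times A$, and $\PP$ is the Leray projection.
\item $\sigma_k$ are the Pauli matrices, $\alpha_k=\left(\begin{smallmatrix}0&\sigma_k\\ \sigma_k&0\end{smallmatrix}\right)$ and $\beta=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$.
\item $\la\cdot,\cdot\ra$ and $(\cdot,\cdot)$ are the inner products of $\C^n$ and of $L^2$. Both are linear in the second variable.
\item $J[u]=\Re\la u,\sigma(\sigma\cdot p)u\ra=\Re\la u,pu\ra+\frac12\nabla\times\la u,\sigma u\ra$.
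\end{itemize}
At $\eps=0$ the three models reduce to the Schr\"odinger-Poisson equation
\begin{equation}\label{SP}
i\partial_tv=-\tfrac12\Delta v+V_*v,\qquad -\Delta V_*=|v|^2,\qquad v(1)=u_0 .
\end{equation}
We take $u_0$ in the Schwartz class $\cS$. The solution $v$ is then global \cite{GV} and remains in $\cS$. We put $A_*=(-\Delta)^{-1}\PP J[v]$.

The first two models were proposed on the basis of formal expansions \cite{MM,MoM}. Germain, Mauser and M\"oller \cite{GMM} proved that they are locally wellposed and have global weak solutions, and they also write down a Pauli$_2$-Darwin equation. It has no term $W$; see Remark \ref{remW}. Our purpose is to determine how well, and for how long, these closed systems describe solutions of \eqref{DM1}--\eqref{DM3}.

\subsection{Main results}

Fix $u_0\in\cS(\R^3,\C^2)$, an integer $s\ge3$ and $M>0$. We denote by $u^{\rm D}$, $u^{\rm PW}$, $u^{(2)}$ the solutions of the three models with datum $u_0$. The corresponding Dirac spinor is
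\begin{equation}\label{Fu}
\mathcal Fu_0=\begin{pmatrix}(1-\frac{\eps^2}8p^2)u_0\\[2pt] \frac\eps2\sigma\cdot p\,u_0-\frac{\eps^3}{16}\,\sigma\cdot\big(3p\,p^2+8A_*(1)-4i\nabla V_*(1)\big)u_0\end{pmatrix}.
\end{equation}
We call Dirac-Maxwell data \emph{well prepared} if $A(1)\in L^6$ and $\partial_tA(1)$ are divergence free and
\begin{equation}\label{prep}
\|\psi(1)-\mathcal Fu_0\|_{H^s}+\big\|(\nabla,\eps\partial_t)(A-\eps A_*)(1)\big\|_{\dot H^{-1/2}\cap H^s}\le M\eps^4 .
\end{equation}
In the other direction, if $\psi_{\rm up}$ is the upper 2-spinor of $\psi$, its Foldy-Wouthuysen spinor is
\[
u^{\FW}=\big(1+\tfrac{\eps^2}{8}p^2\big)\psi_{\rm up}.
\]

\begin{theorem}[\textbf{Derivation of the models}]\label{thm1}
Let $u_0\in\cS$ be arbitrary and $T>1$. There are $\eps_0,C>0$ such that for $\eps\le\eps_0$ and well-prepared data, the Dirac-Maxwell equation and the three models have unique $H^s$ solutions on $[1,T]$, and on this interval
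\begin{equation}\label{rates}
\|u^{\FW}-u^{\rm D}\|_{H^{s-2}}+\|u^{\FW}-u^{\rm PW}\|_{H^{s-2}}\le C\eps^2,\qquad \|u^{\FW}-u^{(2)}\|_{H^{s-2}}\le C\eps^4 .
\end{equation}
The magnetic field of each model differs from that of Dirac-Maxwell by $O(\eps^3)$, uniformly on compact sets.

If $W$ is deleted from \eqref{Q1} and $W[u_0]u_0\neq0$, the resulting solution $\tilde u$ satisfies
\[
\sup_{[1,T]}\|u^{\FW}-\tilde u\|_{L^2}\ge \eps^2/C.
\]
\end{theorem}

For instance, if $u_0\ne0$ is a real function times a constant spinor, then $W[u_0]=-\frac18|u_0|^2$ and the last assertion applies.

We say that $u_0$ is \emph{dispersive} if $\sup_{t\ge1}t^{3/2}\|v(t)\|_{L^\infty}<\infty$. Dispersive data form an open subset of $\cS$ which contains $0$ and data of arbitrarily large charge (Lemma \ref{lemdisp}). They have an asymptotic velocity density
\[
n_\infty(y)=\lim_{t\to\infty}t^3|v(t,ty)|^2,\qquad \int n_\infty\,dy=\|u_0\|_{L^2}^2 .
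\]

\begin{theorem}[\textbf{Optimal time scales}]\label{thm2}
Let $u_0\in\cS$ be dispersive and $T>1$. There are $\eps_0,C>0$ such that for $\eps\le\eps_0$ and well-prepared data, all four solutions exist on $[1,T\eps^{-4}]$. Let $m=2$ if $u=u^{\rm D}$ or $u^{\rm PW}$, and $m=4$ if $u=u^{(2)}$.
\begin{itemize}
\item[(i)] (Wave function) On $[1,T\eps^{-4}]$ we have $\|u^{\FW}(t)-u(t)\|_{H^{s-2}}\le C\eps^mt$.
\item[(ii)] (Breakdown) For $0<\tau\le T$,
\[
\lim_{\eps\to0}\big\|(u^{\FW}-u)(\tau\eps^{-m})\big\|_{L^2}^2=\int\Big|\exp\Big(\frac{i\tau|y|^{m+2}}{4m}\Big)-1\Big|^2n_\infty(y)\,dy .
\]
This limit is positive whenever $u_0\ne0$.
\item[(iii)] (Charge and spin) With $\sigma_0=\mathrm{Id}$, we have on $[1,T\eps^{-4}]$
\[
\big\|\la u^{\FW},\sigma_ju^{\FW}\ra-\la u,\sigma_ju\ra\big\|_{L^1}\le C\eps^m(1+\log t)^C,\qquad j=0,\dots,3 .
\]
\end{itemize}
\end{theorem}

\begin{remark}
By (i) and (ii), the first order models reproduce the wave function for $t\ll c^2$ and fail at $t\sim c^2$. The second order model reproduces it for $t\ll c^4$ and fails at $t\sim c^4$. What fails is a scalar phase, which is why (iii) survives. The proof shows that Theorem \ref{thm2} also holds for $u=v$, with $m=2$. Thus Pauli-Darwin and Pauli-Poisswell supply the magnetic field, with relative error $c^{-2}$, but their wave function has the same order of accuracy as that of Schr\"odinger-Poisson.
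\end{remark}

\begin{remark}
We do not know whether every $u_0\in\cS$ is dispersive, and we do not prove global existence for Dirac-Maxwell. The perturbations allowed in \eqref{prep} carry no weights. For such data global existence appears to be open even when $u_0=0$.
\end{remark}

\subsection{The nonrelativistic limit of the Dirac-Maxwell equation}

For prescribed fields, the expansion of the Dirac equation is due to Foldy and Wouthuysen \cite{FW}, and the Pauli approximation was justified in 1998 by Bechouche, Mauser and Poupaud \cite{BMP}. Convergence of the coupled system to Schr\"odinger-Poisson on bounded time intervals was proved in 2003 by Masmoudi and Nakanishi \cite{MN} and in 2005 by Bechouche, Mauser and Selberg \cite{BMS}. These papers allow much rougher data than we do, as well as a positron component. The second one gives a lifespan of at least order $\log c$. It also gives an $O(c^{-2})$ approximation by the \emph{linear} Pauli equation whose potentials are taken from the Dirac-Maxwell solution, so it does not treat a closed model. Global solutions for fixed $c$ and small localized data were constructed by Georgiev \cite{Ge}, by Flato, Simon and Taflin \cite{FST}, and by Herr, Ifrim and Spitz \cite{HIS}.

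For classical matter more is known. Bauer and Kunze \cite{BK} derived the Darwin approximation of Vlasov-Maxwell, Kunze and Spohn \cite{KS} treated extended charges up to radiation damping, and Han-Kwan, Nguyen and Rousset \cite{HNR} obtained long time estimates near stable homogeneous equilibria.

We use several known ideas. Uniformity in $c$ comes from Gordon's decomposition of the current \cite{Go}. The Coulomb potential changes the phase of a dispersing wave but not its modulus; this underlies the theory of modified scattering for \eqref{SP}, see \cite{HN,GV2,PX}. For the models we compensate a polynomial loss by approximate solutions of high order, in the spirit of \cite{Gr,HNR}.

This last device is not available for Dirac-Maxwell, because \eqref{prep} fixes the data only up to $O(\eps^4)$. The linearized Coulomb term has size $C/t$ with $C$ large, and Gr\"onwall's lemma would give an error $\eps^4t^{C}$. The main step, Proposition \ref{propDM}, replaces $t^C$ by $(\log t)^C$. To do so we test the perturbation against approximate solutions of the form $\theta(x/t)\psi$, on which the large term vanishes.

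\subsection{Organization of the article}

Section \ref{secphys} contains the formal computation leading to \eqref{Q1}--\eqref{Q2}, and Section \ref{secnot} fixes notations. In Section \ref{secSP} we study \eqref{SP} and its linearization for large times. Expansions in $\eps$ are built in Section \ref{secexp}, and the retarded field is estimated in Section \ref{secwave}. Section \ref{secstab} contains the stability estimates. The theorems are proved in Section \ref{secproof}.

\section{The Physics}\label{secphys}

\subsection{The size of the terms}

The self-consistent potential $A$ is of order $\eps$. The magnetic terms of \eqref{P1} are therefore of order $\eps^2$, like the additional terms of \eqref{Q1}. This explains the first rate in \eqref{rates}. One would next expect dipole radiation damping at order $\eps^3$. It is proportional to the derivative of the total current, which vanishes for a single species (compare \cite{KS}). Indeed, by conservation of momentum,
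\begin{equation}\label{mom}
\frac{d}{dt}\int J[v]\,dx=-\int|v|^2\nabla V_*\,dx=0 .
\end{equation}
Lemma \ref{lemfield} will show that consequently $A=\eps A_*+O(\eps^3)$ where the particle is located.

\subsection{From Dirac to Pauli\texorpdfstring{$_2$}{2}}

Write $\psi=(\varphi,\eps\eta)$ and replace $A$ by $\eps A_*$. With $D=i\partial_t-V$ and $\Pi=\sigma\cdot(p-\eps^2A_*)$, equations \eqref{DM1}--\eqref{DM2} become
\begin{equation}\label{FD}
D\varphi=\Pi\eta,\qquad (2+\eps^2D)\eta=\Pi\varphi,\qquad -\Delta V=|\varphi|^2+\eps^2|\eta|^2 .
\end{equation}
The next lemma is an identity between formal power series in $\eps^2$. The sign $\equiv$ denotes equality modulo $\eps^4$.

\begin{lemma}\label{lemFW}
Let $(\varphi,\eta)$ solve \eqref{FD}, the leading term of $\varphi$ being $v$. Then $u=(1+\frac{\eps^2}8p^2)\varphi$ solves the Pauli$_2$-Darwin equation modulo $\eps^4$. If $\varphi(1)=(1-\frac{\eps^2}8p^2)u_0$, then $(\varphi,\eps\eta)(1)\equiv\mathcal Fu_0$.
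\end{lemma}

\begin{proof}
To leading order $\eta=\frac12\sigma\cdot p\,\varphi$ and $D\varphi=\frac12p^2\varphi$. Since $[D,p]=-i\nabla V$,
\[
\eta\equiv\tfrac12\Pi\varphi-\tfrac{\eps^2}8(\sigma\cdot p)p^2\varphi+\tfrac{i\eps^2}4(\sigma\cdot\nabla V)\varphi .
\]
This gives the statement on the data. Applying $\Pi$ and using $\sigma_j\sigma_k=\delta_{jk}+i\epsilon_{jkl}\sigma_l$, we find
\[
D\varphi\equiv\tfrac12\Pi^2\varphi+\eps^2\Big(-\tfrac18\Delta^2+\tfrac i4\nabla V\cdot p+\tfrac14(\Delta V)+\tfrac14\sigma\cdot(\nabla V\times p)\Big)\varphi .
\]
Passing from $\varphi$ to $u$ adds the commutator $\frac{\eps^2}8[D,p^2]=-\frac{\eps^2}8(\Delta V)-\frac{i\eps^2}4\nabla V\cdot p$. We obtain \eqref{Q1} without $W$, but with the potential $V$ of \eqref{FD}. Its source is
\[
|\varphi|^2+\eps^2|\eta|^2\equiv|u|^2+\tfrac{\eps^2}4\big(\Re\la u,\Delta u\ra+|\sigma\cdot\nabla u|^2\big),
\]
and $|\sigma\cdot\nabla u|^2=|\nabla u|^2-\nabla\cdot\Re\la u,(p\times\sigma)u\ra$. Hence $V\equiv(-\Delta)^{-1}|u|^2+\eps^2W[u]$. Finally, \eqref{P2} gives $\eps A\equiv\eps^2A_*$.
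\end{proof}

\begin{remark}\label{remW}
The term $W$ is present because the charge density is $|\psi|^2$ and not $|u^{\FW}|^2$. Such second order corrections of the sources were derived formally in the physics literature \cite{DHZMH,HMH}. Apart from $W$, we depart from \cite{GMM} in two minor ways. We write the spin-orbit term in its usual symmetric form, and in the second order terms we replace the electric field by $-\nabla V$, which is a change of order $\eps^4$.
\end{remark}

\section{Notations and formulas}\label{secnot}

\subsection{Inequalities}

The two theorems are proved together. For Theorem \ref{thm1} set $I=I_\eps=[1,T]$. For Theorem \ref{thm2} set $I=[1,\infty)$ and $I_\eps=[1,T\eps^{-4}]$. Throughout,
\[
y=x/t,\qquad \la y\ra=(1+|y|^2)^{1/2},\qquad \ell=1+\log t .
\]
The notation $f\lesssim g$ stands for $f\le Cg$, and $f\lal g$ for $f\le C\ell^Cg$, with $C$ independent of $t,x,\eps$. On $I_\eps$ we have $\ell\lesssim|\log\eps|$, so any positive power of $\eps$ absorbs any power of $\ell$. We always take $\eps$ small.

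\subsection{Function spaces}

For $k\ge1$ let $Z^k$ be the space of $f\in L^6$ with $\|f\|_{Z^k}=\|\nabla f\|_{H^{k-1}}<\infty$. The inequalities of H\"older and Sobolev show that $Z^k$ is an algebra for $k\ge2$, and that
\begin{gather}
\|fg\|_{H^k}\lesssim\|f\|_{Z^k}\|g\|_{W^{k,3}\cap W^{k,\infty}}\quad(k\ge1),\qquad \|fg\|_{H^k}\lesssim\|f\|_{Z^k}\|g\|_{H^k}\quad(k\ge2),\label{prod}\\
\|(-\Delta)^{-1}f\|_{Z^{k+2}}+\|(-\Delta)^{-1}\PP f\|_{Z^{k+2}}\lesssim\|f\|_{L^{6/5}\cap H^k}\quad(k\ge0).\label{ell}
\end{gather}
The kernel of $(-\Delta)^{-1}\PP$ is $G(x)=(\mathrm{Id}+x\otimes x/|x|^2)/(8\pi|x|)$. Potentials are bounded pointwise by means of
\begin{equation}\label{riesz}
|x|^{-j}*\big(t^{-3}\la x/t\ra^{-4}\big)\lesssim t^{-j},\qquad j=1,2 .
\end{equation}

Let $\cS_I$ be the space of smooth functions $a(t,y)$ on $I\times\R^3$ such that $|(t\partial_t)^j\nabla_y^ka|\lal\la y\ra^{-n}$ for all $j,k,n$. Let $\cM_I$ be the space of those for which each such derivative is $\lal\la y\ra^{n}$ for some $n$. Then $\cM_I\cS_I\subset\cS_I$. Convolution with a kernel bounded by $|y|^{-1}$ or $|y|^{-2}$ maps $\cS_I$ to $\cM_I$.

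\subsection{Useful identities}

For a real phase $\phi(y)$ put
\[
\cU_\phi a(t,x)=t^{-3/2}e^{it\phi(x/t)}a(t,x/t).
\]
Then $p\,\cU_\phi=\cU_\phi\hat p$ and $i\partial_t\,\cU_\phi=\cU_\phi\hat E$, where
\begin{equation}\label{hats}
\hat p=\nabla\phi-\frac it\nabla_y,\qquad \hat E=i\partial_t+(y\cdot\nabla\phi-\phi)-\frac it\Big(y\cdot\nabla_y+\frac32\Big).
\end{equation}

Next suppose that $i\partial_t\psi=H\psi+r$. We have \emph{Gordon's identity}
\begin{equation}\label{gordon}
\la\psi,\alpha\psi\ra=\eps\,j-\eps^2\partial_t\mathsf m+\eps^2\Re\la\psi,\beta\alpha\,r\ra,
\end{equation}
where $j_k=\Re\la\psi,\beta\alpha_k(\alpha\cdot\pi)\psi\ra$ and $\mathsf m_k=\frac12\la\psi,i\beta\alpha_k\psi\ra$. Indeed, $i\beta\alpha_k$ is Hermitian, so $\partial_t\mathsf m_k=\Re\la\psi,\beta\alpha_k(H\psi+r)\ra$. The scalar terms of $H$ do not contribute, and $\beta\alpha_k\beta=-\alpha_k$.

\section{The Schr\"odinger-Poisson equation}\label{secSP}

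Write $v=\cU_{|y|^2/2}\,a_0$. Then
\begin{equation}\label{a0}
i\partial_ta_0+\frac1{2t^2}\Delta a_0=\frac1tU_0a_0,\qquad -\Delta U_0=|a_0|^2 ,
\end{equation}
and $u_0$ is dispersive exactly when $a_0$ is bounded on $[1,\infty)\times\R^3$.

\begin{lemma}\label{lema0}
We have $a_0\in\cS_I$, and $|a_0|\lesssim\la y\ra^{-n}$ for every $n$. In the dispersive case $|a_0(t,y)|^2$ converges pointwise as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $K$ bound the norms of $a_0$ in $L^2$ and $L^\infty$. Then $\|\nabla U_0\|_{L^\infty}\lesssim K^2$ and $\|\nabla^kU_0\|_{L^2}\lesssim K\|a_0\|_{H^{k-1}}$ for $k\ge1$. Moser's commutator estimate gives
\begin{equation}\label{Hk}
\frac d{dt}\|a_0\|_{H^k}\lesssim\frac{K^2}t\|a_0\|_{H^{k-1}},\qquad k\ge1 .
\end{equation}
Hence $\|a_0\|_{H^k}\lesssim\ell^k$. Since $U_0$ is real,
\begin{equation}\label{wt}
\frac d{dt}\|\la y\ra^na_0\|_{L^2}\lesssim t^{-2}\|\la y\ra^{n-1}\nabla a_0\|_{L^2}\lesssim t^{-2}\big(\|\la y\ra^na_0\|_{L^2}+\|a_0\|_{H^n}\big).
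\end{equation}
The norms in \eqref{Hk} and \eqref{wt} control all Schwartz seminorms, and the derivatives $(t\partial_t)^j$ are read off from \eqref{a0}. The remaining assertions follow by integrating
\begin{equation}\label{modulus}
\big|\partial_t|a_0|\big|\le t^{-2}|\Delta a_0|.
\end{equation}
\end{proof}

\begin{lemma}\label{lemdisp}
The set of dispersive data is open in $\cS$. For every $f\in\cS$ it contains $\lambda^{-3/2}e^{i|x|^2/2\lambda}f(x/\lambda)$ for all large $\lambda$.
\end{lemma}

\begin{proof}
Suppose that the $L^2$ and $L^\infty$ norms of $a_0(t_0)$ are less than $K$. As long as $\|a_0\|_{L^\infty}\le2K$, \eqref{Hk} gives
\[
\|a_0(t)\|_{H^4}\le C_K(1+\log(t/t_0))^4\|a_0(t_0)\|_{H^4}.
\]
Then \eqref{modulus} gives $\|a_0(t)\|_{L^\infty}\le K+C_K'\|a_0(t_0)\|_{H^4}/t_0$. So $a_0$ stays bounded if $C_K'\|a_0(t_0)\|_{H^4}<Kt_0$. This is an open condition. By Lemma \ref{lema0}, every dispersive solution satisfies it for suitable $K$ and $t_0$. For large $\lambda$ it also holds with $t_0=\lambda$ and $a_0(t_0)=f$, and it remains to translate that solution in time.
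\end{proof}

\begin{lemma}\label{lemlin}
Let $f\in\cS_I$ and $b(1)\in\cS$. The equation
\begin{equation}\label{lin}
i\partial_tb+\frac1{2t^2}\Delta b=\frac1t\big(U_0b+U'a_0+f\big),\qquad -\Delta U'=2\Re\la a_0,b\ra,
\end{equation}
has a unique solution, and $b\in\cS_I$.
\end{lemma}

\begin{proof}
On compact time intervals \eqref{lin} is a bounded real-linear perturbation of the free equation in every $H^k$, so only the bounds need proof. Let $\mu(t)=\sup_{[1,t]}\|\nabla U'\|_{L^2}$. By \eqref{prod}, $\|U'a_0\|_{H^1}\lal\mu$. The energy estimate gives first $\|b\|_{L^2}\lal1+\mu$ and then $\|b\|_{H^1}\lal1+\mu$. Both potentials drop out of the linearized continuity equation
\[
\partial_t\,2\Re\la a_0,b\ra=-t^{-2}\nabla\cdot\Im\big(\la a_0,\nabla b\ra+\la b,\nabla a_0\ra\big)+2t^{-1}\Im\la a_0,f\ra .
\]
Taking the $\dot H^{-1}$ norm yields $\mu(t)\le C\ell^C+C\int_1^t t'^{-2}\ell^C\mu\,dt'$, whence $\mu\lal1$.

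For $k\ge2$, \eqref{prod} and \eqref{ell} give $\frac d{dt}\|b\|_{H^k}\lal t^{-1}(1+\|b\|_{H^{k-1}})$. Weights are propagated as in \eqref{wt}, using $\|\la y\ra^nU'a_0\|_{L^2}\lal\mu$. Time derivatives are given by the equation.
\end{proof}

\section{Asymptotic expansions}\label{secexp}

A plain expansion of the solutions in $\eps$ has coefficients that grow like powers of $t$. We avoid this by factoring out the phase of the free evolution.

\subsection{The phases}

The dispersion relation $\omega(\xi)$ is $\frac12|\xi|^2$ for the first order models, $\frac12|\xi|^2-\frac{\eps^2}8|\xi|^4$ for Pauli$_2$-Darwin, and $\eps^{-2}(\sqrt{1+\eps^2|\xi|^2}-1)$ for \eqref{FD}. We view it as a formal power series in $\eps^2$ with polynomial coefficients. The equation $\nabla\omega(\xi)=y$ has a unique solution $\xi(y)$ of the same kind. The Legendre transform $\phi=y\cdot\xi-\omega(\xi)$ satisfies $\nabla\phi=\xi$. In the three cases one finds
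\begin{equation}\label{phases}
\begin{gathered}
\phi_{(1)}=\tfrac12|y|^2,\qquad \phi_{(2)}=\tfrac12|y|^2+\tfrac{\eps^2}8|y|^4+\tfrac{\eps^4}8|y|^6+\cdots,\\
\phi_{\rm Dirac}=\tfrac12|y|^2+\tfrac{\eps^2}8|y|^4+\tfrac{\eps^4}{16}|y|^6+\cdots.
\end{gathered}
\end{equation}
By Leibniz' rule, $\omega(\hat p)=\omega(\nabla\phi)-\frac it(\mathsf v\cdot\nabla+\frac12\nabla\cdot\mathsf v)+O(t^{-2})$, where $\mathsf v=(\nabla\omega)(\nabla\phi)=y$. Comparing with \eqref{hats},
\begin{equation}\label{Lambda}
\Lambda:=\hat E-\omega(\hat p)=i\partial_t+t^{-2}\Big(\frac12\Delta+\sum_{k\ge1}\eps^{2k}\mathcal D_k\Big).
\end{equation}
Here the $\mathcal D_k$ are differential operators in $y$ whose coefficients are polynomials in $y$ and $1/t$.

\subsection{The amplitudes}

By a \emph{formal solution} of one of our systems we mean a power series in $\eps^2$ with coefficients in $\cS_I$ which solves the system obtained by the substitution $\cU_\phi$. In that system $p$ and $i\partial_t$ act on spinors as $\hat p$ and $\hat E$. Densities and currents do not see the exponential factor and have coefficients in $t^{-3}\cS_I$. Hence all potentials have coefficients in $t^{-1}\cM_I$. Lemma \ref{lemFW} uses only commutation relations and the product rule, so it holds for formal solutions.

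A datum $f$ corresponds to the amplitude $e^{-i|y|^2/2}\exp(-i(\phi-|y|^2/2))f$ at $t=1$, with the second exponential expanded in $\eps^2$.

\begin{lemma}\label{lemformal}
Each of the three models, and Pauli$_2$-Darwin without $W$, has a unique formal solution with datum $u_0$. System \eqref{FD} has a unique formal solution with $\varphi(1)=(1-\frac{\eps^2}8p^2)u_0$. In all cases the leading amplitude of $u$, or of $\varphi$, is the function $a_0$ of \eqref{a0}.
\end{lemma}

\begin{proof}
Let $a=\sum\eps^{2k}a_k$ be the amplitude of $u$ or $\varphi$. We claim that each system can be written as
\begin{equation}\label{hier}
\Lambda a=t^{-1}\big(((-\Delta)^{-1}|a|^2)\,a+\eps^2F[a]\big),
\end{equation}
where the coefficient of $\eps^{2k}$ in $F[a]$ lies in $\cS_I$ and depends only on $a_0,\dots,a_k$.

For the models, solve \eqref{P2} for $A$ by iteration. Every term of the Hamiltonian other than $\omega(p)+V$ then contains a potential and a factor $\eps^2$, which proves the claim.

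For \eqref{FD} put $\kappa=(2+\eps^2\omega(\hat p))^{-1}$, so that $\kappa\hat p^2=\omega(\hat p)$. Write the amplitude of $\eta$ as $d=\kappa\,\sigma\cdot\hat p\,a+z$. The system becomes
\begin{align*}
\Lambda a&=Va+\sigma\cdot\hat p\,z-\eps^2\sigma\cdot A_*\,d,\\
2z&=\eps^2\big(Vd-\sigma\cdot A_*\,a-\hat Ez-\kappa\,\sigma\cdot\hat p\,\Lambda a\big).
\end{align*}
Now $\Lambda$ maps $\cS_I$ to $t^{-1}\cS_I$, and $\hat E$, $\hat p$ preserve $t^{-1}\cS_I$. So the second equation gives $z_0=0$ and determines $z_k\in t^{-1}\cS_I$ from $a_0,\dots,a_{k-1}$. The first equation then has the form \eqref{hier}.

By \eqref{Lambda}, the term of order zero in \eqref{hier} is \eqref{a0}. The coefficient of $\eps^{2k}$ is \eqref{lin} for $b=a_k$, with $f\in\cS_I$ determined by $a_0,\dots,a_{k-1}$. We conclude by Lemma \ref{lemlin}.
\end{proof}

\subsection{Truncation}

For even $N\ge2$, a superscript $N$ means that the terms of order $\eps^N$ and higher are discarded. The function $\cU_{\phi^N}a^N$ takes the prescribed datum up to $O(\eps^N)$ in every $H^k$. On $I_\eps$ it satisfies
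\begin{equation}\label{sharp}
|\nabla_x^k\,\cU_{\phi^N}a^N|\le C_{k,n}\,t^{-3/2}\la y\ra^{-n}\qquad\text{for }\eps\le\eps(N,k,n),
\end{equation}
with no logarithm and with $C_{k,n}$ independent of $N$. Indeed, $\hat p^ka^N$ differs from $y^ka_0$ by elements of $\cS_I$ multiplied by $t^{-1}$ or by positive powers of $\eps$, and only the latter depend on $N$. The term $y^ka_0$ is bounded by Lemma \ref{lema0}.

\section{Estimates for the wave equation}\label{secwave}

Write $\Box=\eps^2\partial_t^2-\Delta$. We use two classical facts. First, suppose that $\eps\partial_t\mathsf A=F+\eps f_1$ and $\eps\partial_tF=\Delta\mathsf A+\eps f_2$. Let $\cH=\dot H^{-1/2}\cap H^k$ or $\cH=\dot H^{-1/2}$. The energy estimate and Strichartz' estimate \cite{St}, rescaled in time, give
\begin{equation}\label{str}
\sup_{[1,t]}\|(\nabla\mathsf A,F)\|_{\cH}+\eps^{-1/4}\|\mathsf A\|_{L^4([1,t]\times\R^3)}\lesssim\|(\nabla\mathsf A,F)(1)\|_{\cH}+\int_1^t\|(\nabla f_1,f_2)\|_{\cH}\,dt' .
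\end{equation}
Second, let $f\in\cS$ and let $h$ be smooth away from $0$ and homogeneous of degree at least $-1$. Summing the dyadic dispersive estimates \cite[Chapter 8]{BCD} gives
\begin{equation}\label{disp}
\|e^{\pm i(t-1)|p|/\eps}h(p)f\|_{L^\infty}\lesssim\big(1+(t-1)/\eps\big)^{-1}\le t^{-1}.
\end{equation}

Let $(a,d)$ be the formal solution of \eqref{FD}. For this system we fix $N=10$ and set
\[
\varphi=\cU_{\phi^N}a^N,\qquad \eta^N=\cU_{\phi^N}d^N .
\]
The associated current is $2\Re\la\varphi,\sigma\eta^N\ra=J[v]+\eps^2J'$. In the variables $(t,y)$ we have $J[v]\in t^{-3}\cS_I$, and $J'$ is a polynomial in $\eps$ with coefficients in $t^{-3}\cS_I$.

\begin{lemma}\label{lemfield}
Let $A^a$ solve $\Box A^a=\eps\,\PP(J[v]+\eps^2J')$ with the same Cauchy data as $\eps A_*$, and put $\tilde A=A^a-\eps A_*$. On $I_\eps$, for all $k\ge0$,
\begin{gather}
|A^a|\lal\eps,\qquad|\nabla^{k+1}A^a|\lal\eps\,t^{-1},\label{Aa}\\
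|\nabla^k\tilde A|+\eps|\nabla^k\partial_t\tilde A|\lal\eps^3t^{-1}\la y\ra^{21}.\label{At}
\end{gather}
\end{lemma}

\begin{proof}
\underline{The retarded potential.} With $\varrho=|x-z|$ and $\nu=(x-z)/\varrho$, define
\[
\cR J(t,x)=\int\Big[(\mathrm{Id}-\nu\otimes\nu)J(t-\eps\varrho,z)+(3\nu\otimes\nu-\mathrm{Id})\int_0^1\lambda J(t-\lambda\eps\varrho,z)\,d\lambda\Big]\frac{dz}{4\pi\varrho}.
\]
If $J$ vanishes for $t<1$, then $\cR J$ solves $\Box\cR J=\PP J$ with zero data. This follows from the usual retarded formula and the identity
\[
\nabla\otimes\nabla\,\Delta^{-1}f=f\,\nu\otimes\nu+(\mathrm{Id}-3\nu\otimes\nu)\int_0^1\lambda^2f(\lambda\varrho)\,d\lambda
\]
for radial $f=f(\varrho)$. If instead $J$ is an affine function of $t\in\R$, direct evaluation gives
\begin{equation}\label{aff}
\cR J=G*J-\frac{\eps}{6\pi}\int\partial_tJ\,dz .
\end{equation}

Suppose that $|J|\lal t^{-3}\la y\ra^{-4}$ for $t\ge1$ and $J=0$ for $t<1$. Then
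\begin{equation}\label{RJ}
|\cR J|\lal t^{-1}.
\end{equation}
Indeed, for $\varrho\le t/2$ only times in $[t/2,t]$ occur, and \eqref{riesz} applies. The region $\varrho\ge t/2$ contributes at most $Ct^{-1}\int\sup_{t'\le t}|J(t',z)|\,dz$, and this supremum is $\lal\min(\la z\ra^{-3},t|z|^{-4})$.

\medskip
\noindent\underline{Proof of \eqref{Aa}.} The Duhamel part of $A^a$ and its derivatives are bounded by \eqref{RJ}. The free part is
\[
\eps\cos\big((t-1)|p|/\eps\big)A_*(1)+\eps^2|p|^{-1}\sin\big((t-1)|p|/\eps\big)\partial_tA_*(1).
\]
By \eqref{mom}, $\partial_tJ[v](1)$ is the divergence of a Schwartz tensor. So both $A_*(1)$ and $|p|^{-1}\partial_tA_*(1)$ are sums of multipliers of degree $-2$ applied to Schwartz functions. Their Fourier transforms are integrable, which bounds $A^a$. The derivatives are bounded by \eqref{disp}.

\medskip
\noindent\underline{Proof of \eqref{At}.} Extend $J'$ by zero to $t<1$. Let $J_0$ be the $C^1$ extension of $J[v]$ which is affine for $t\le1$, and let $J_{\rm aff}$ be this affine function. The field $G*J_{\rm aff}$ solves $\Box(G*J_{\rm aff})=\PP J_{\rm aff}$ and has the Cauchy data of $A_*$. It equals $\cR J_{\rm aff}$ by \eqref{aff} and \eqref{mom}. Therefore
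\[
\tilde A=\eps^3\cR J'+\eps(\cR J_0-G*J_0).
\]
The first term satisfies \eqref{At} by \eqref{RJ} and \eqref{disp}, because
\[
\eps\partial_t\cR J'=\eps\cR(1_{t>1}\partial_tJ')+|p|^{-1}\sin\big((t-1)|p|/\eps\big)\PP J'(1).
\]
In the second term we expand $J_0$ to first order, and $\partial_tJ_0$ to order zero, about the time $t$. By \eqref{aff} and \eqref{mom},
\[
|\cR J_0-G*J_0|+\eps|\partial_t(\cR J_0-G*J_0)|\lesssim\eps^2\int(1+\varrho)\sup_{t'}|\partial_t^2J_0(t',z)|\,dz,
\]
where $\max(1,t-\eps\varrho)\le t'\le t$. Either $t'\ge t/2$, or $\eps^{-1}\le2\varrho/t$. In the second case $t/t'\le T\eps^{-4}\lesssim(\varrho/t)^4$. So in both cases, for every $n$,
\[
|\partial_t^2J_0(t',z)|\lal t'^{-5}\la z/t'\ra^{-n}\lesssim t^{-5}\la\varrho/t\ra^{20}\la z/t\ra^{-n}.
\]
Since $\la\varrho/t\ra\lesssim\la y\ra\la z/t\ra$, the integral is $\lal t^{-1}\la y\ra^{21}$. Spatial derivatives commute with $\cR$ and are treated in the same way.
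\end{proof}

We can now define the approximate solution of Dirac-Maxwell:
\[
\psi^a=(\varphi,\eps\eta),\qquad \eta=\eta^N+\eta',\qquad \eta'=-\tfrac\eps2(\sigma\cdot\tilde A)\varphi,\qquad V^a=(-\Delta)^{-1}|\psi^a|^2 .
\]
Let $\pi^a$ and $H^a$ be formed with $A^a$ and $V^a$.

\begin{lemma}\label{lemapp}
We have $\|\psi^a(1)-\mathcal Fu_0\|_{H^s}\lesssim\eps^4$. On $I_\eps$,
\begin{gather}
i\partial_t\psi^a=H^a\psi^a+r,\qquad \Box A^a=\PP\big(\la\psi^a,\alpha\psi^a\ra+q\big),\notag\\
\|r\|_{H^s}+\eps^{-1}\|q\|_{L^{3/2}\cap H^s}\lal\eps^4t^{-1}.\label{res}
\end{gather}
Moreover, for all $k,n$,
\begin{gather}
|\nabla^k\varphi|+|\nabla^k\eta|+|\partial_t\varphi|\lal t^{-3/2}\la y\ra^{-n},\qquad |V^a|+t|\nabla^{k+1}V^a|\lal t^{-1},\label{b1}\\
|\pi^a\varphi-y\varphi|+|\eta-\tfrac12(\sigma\cdot y)\varphi|\lal(\eps+t^{-1})\,t^{-3/2}.\label{b2}
\end{gather}
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{lemFW} and $\tilde A(1)=0$. By \eqref{At},
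\[
|\nabla^k\eta'|+\eps|\nabla^k\partial_t\eta'|\lal\eps^4t^{-5/2}\la y\ra^{-n}.
\]
Together with \eqref{hats}, \eqref{riesz} and \eqref{Aa}, this gives \eqref{b1}, \eqref{b2} and the bound on $q=-2\eps\Re\la\varphi,\sigma\eta'\ra$.

Let $V^N$ be the Coulomb potential of $(\varphi,\eps\eta^N)$, so that $|\nabla^k(V^a-V^N)|\lal\eps^6t^{-2}$. Let $r_1,r_2$ be the errors of $(\varphi,\eta^N,V^N)$ in the first two equations of \eqref{FD}. Their amplitudes are polynomials in $\eps$ with coefficients in $\cS_I$, divisible by $\eps^{10}$. Hence $\eps^{-1}\|r_j\|_{H^s}\lal\eps^9\lesssim\eps^4/t$. The choice of $\eta'$ cancels the term $(\sigma\cdot\tilde A)\varphi$ in the lower component of $r$, and there remains
\[
r=\begin{pmatrix}r_1-(V^a-V^N)\varphi+\eps(\sigma\cdot\tilde A)\eta-\Pi\eta'\\ \eps^{-1}r_2-\eps(V^a-V^N)\eta^N+\eps(i\partial_t-V^a)\eta'\end{pmatrix}.
\]
Each term obeys \eqref{res}.
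\end{proof}

\section{Stability}\label{secstab}

\subsection{The Dirac-Maxwell equation}

For fixed $\eps$, by \eqref{prod} and \eqref{ell}, the system \eqref{DM1}--\eqref{DM3} is a locally Lipschitz perturbation of a linear group on the space of $(\psi,A,\partial_tA)\in H^s\times Z^s\times H^{s-1}$. It therefore has a unique maximal solution in this space. By the energy estimate for \eqref{DM3}, the solution continues as long as $\|\psi\|_{H^s}$ stays bounded.

\begin{proposition}\label{propDM}
For well-prepared data and small $\eps$, the solution exists on $I_\eps$ and
\[
\|\psi-\psi^a\|_{H^s}+\|\nabla(A-A^a)\|_{H^{s-1}}\lal\eps^4 .
\]
\end{proposition}

\begin{proof}
Put $w=\psi-\psi^a$ and $\mathsf A=A-A^a$. Split $V-V^a=V_1+V_2$, where $-\Delta V_1=2\Re\la\psi^a,w\ra$ and $-\Delta V_2=|w|^2$. Then
\begin{equation}\label{weq}
\begin{gathered}
i\partial_tw=H^aw+V_1\psi^a+g,\\
g=-(\alpha\cdot\mathsf A)(\psi^a+w)+V_2\psi^a+(V_1+V_2)w-r .
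\end{gathered}
\end{equation}
Define the nondecreasing functions
\[
X(t)=\sup_{[1,t]}\|w\|_{H^s},\qquad \Gamma(t)=\eps^4+\eps^{1/8}X(t)+\int_1^tt'^{-3/2}X(t')\,dt'.
\]
We have $X(1)\lesssim\eps^4$. We work on the maximal subinterval of $I_\eps$ on which
\begin{equation}\label{boot}
X\le\eps^{4-1/16},\qquad\text{and therefore}\qquad tX\lesssim\eps^{-1/16}.
\end{equation}
The goal is to show that $X\lal\Gamma$. We shall often use the consequence $\|\psi^a\|_{W^{k,\rho}}\lal t^{-3/2+3/\rho}$ of \eqref{b1}.

\medskip
\noindent\underline{The magnetic potential.} Let $\delta j$ and $\delta\mathsf m$ be the differences between the quantities in \eqref{gordon} for $(\psi,A)$ and for $(\psi^a,A^a)$. By \eqref{gordon}, estimate \eqref{str} applies with
\[
F=\eps\partial_t\mathsf A+\eps\PP\,\delta\mathsf m,\qquad f_1=-\PP\,\delta\mathsf m,\qquad f_2=\PP\big(\delta j-\eps\Re\la\psi^a,\beta\alpha\,r\ra-\eps^{-1}q\big).
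\]
Take $\cH=\dot H^{-1/2}\cap H^{s-1}$, which contains $L^{3/2}\cap H^{s-1}$. Call $Y(t)$ the right-hand side of \eqref{str}, so that $Y(1)\lesssim\eps^4$.

The expressions $\delta j$ and $\nabla\delta\mathsf m$ contain three kinds of terms. Those bilinear in $(\psi^a,w)$ carry at most one derivative or a factor $\eps A^a$, and are $\lal X/t$ in $\cH$. Those quadratic in $w$ are $\lal X^2$. The last term, $\eps\mathsf A\la\psi,\beta\psi\ra$, is $\lal\eps(t^{-3/2}+X^2)Y$. Hence
\[
Y'\lal t^{-1}(\eps^4+X)+X^2+\eps(t^{-3/2}+X^2)Y .
\]
By \eqref{boot} the coefficient of $Y$ has a small integral, and we obtain
\begin{equation}\label{Y}
\|\nabla\mathsf A(t)\|_{H^{s-1}}+\eps^{-1/4}\|\mathsf A\|_{L^4([1,t]\times\R^3)}\lesssim Y(t)\lal\eps^4+X+tX^2 .
\end{equation}

We need a second bound, with more derivatives and a worse power of $\eps$. Apply \eqref{str}, with $\cH=\dot H^{-1/2}$, to the derivatives of $\mathsf A$ of order at most $s$. This time take $f_1=0$ and
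\[
f_2=\eps^{-1}\PP\big(\la\psi,\alpha\psi\ra-\la\psi^a,\alpha\psi^a\ra-q\big).
\]
Estimating $f_2$ in $L^{3/2}\cap H^s$ gives
\begin{equation}\label{Y2}
\|\mathsf A\|_{L^4([1,t],W^{s,4})}\lal\eps^{-3/4}(\eps^4+X+tX^2)\lesssim\eps^{3+1/8}.
\end{equation}

\medskip
\noindent\underline{The source $g$.} By \eqref{Y2} and $t^{3/4}\lesssim\eps^{-3}$,
\[
\int_1^t\|\mathsf Aw\|_{H^s}\,dt'\lesssim t^{3/4}\|\mathsf A\|_{L^4W^{s,4}}\,X\lal\eps^{1/8}X .
\]
Next, $\|\mathsf A\psi^a\|_{H^s}\lal t^{-3/4}\|\mathsf A\|_{L^4}+t^{-3/2}\|\nabla\mathsf A\|_{H^{s-1}}$. H\"older's inequality in time, \eqref{Y} and \eqref{boot} give
\[
\int_1^t\|\mathsf A\psi^a\|_{H^s}\,dt'\lal\eps^{1/4}Y(t)+\int_1^tt'^{-3/2}Y\,dt'\lal\Gamma(t).
\]
By \eqref{ell},
\begin{equation}\label{V1}
\|V_1\|_{Z^s}\lal t^{-1/2}X,\qquad\|V_2\|_{Z^s}\lesssim X^2 .
\end{equation}
So by \eqref{prod} the terms of $g$ containing $V_1$ or $V_2$ are $\lal t^{-1/2}X^2+X^3$ in $H^s$. Their time integral is $\lal\eps X$. With \eqref{res} we conclude that
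\begin{equation}\label{g}
\int_1^t\|g\|_{H^s}\,dt'\lal\Gamma(t).
\end{equation}

\medskip
\noindent\underline{The linearized Coulomb term.} Write $V_1=t^{-1}U(t,x/t)$ and $\mu(t)=\|\la y\ra^{-2}U(t)\|_{L^2_y}$. Separating the terms in which $V_1$ is differentiated, we get from \eqref{b1} and \eqref{V1}
\begin{equation}\label{Vpsi}
\|V_1\psi^a\|_{H^s}\lal t^{-1}\mu+t^{-2}X .
\end{equation}
We claim that $\mu\lal\Gamma$. Let $h(y)$ be real with $\|h\|_{L^2}=1$, and let $\theta=(-\Delta)^{-1}(\la y\ra^{-2}h)$. Since $\la y\ra^{-2}h$ is bounded in $L^1\cap L^2$, we have $\|\theta\|_{L^\infty}+\|\nabla\theta\|_{H^1}\lesssim1$. Below, $\theta$ and its derivatives are evaluated at $y=x/t$. Then
\begin{equation}\label{dual}
\int\la y\ra^{-2}h\,U\,dy=2\Re(\theta\psi^a,w).
\end{equation}

We correct $\theta\psi^a$ to an approximate solution of the linear Dirac equation by setting
\[
\Theta=\theta\psi^a+\begin{pmatrix}0\\ \eps\zeta\end{pmatrix},\qquad\zeta=-\frac i{2t}(\sigma\cdot\nabla\theta)\varphi .
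\]
Note that $\|\zeta\|_{L^2}\lal t^{-1}$. We have
\[
(i\partial_t-H^a)(\theta\psi^a)=\theta r+\frac it(\eps^{-1}\alpha-y)\cdot\nabla\theta\;\psi^a.
\]
The mass term acting on $\zeta$ cancels the contribution of order $\eps^{-1}$. Thus $R=(i\partial_t-H^a)\Theta$ equals
\[
R=\theta r+\begin{pmatrix}\frac it\big[(\sigma\cdot\nabla\theta)\eta+\frac12(\sigma\cdot\pi^a)\big((\sigma\cdot\nabla\theta)\varphi\big)-(y\cdot\nabla\theta)\varphi\big]\\[3pt] -\frac{i\eps}t(y\cdot\nabla\theta)\eta+\eps(i\partial_t-V^a)\zeta\end{pmatrix}.
\]
In the square bracket, use \eqref{b2} to replace $\eta$ by $\frac12(\sigma\cdot y)\varphi$ and $\pi^a\varphi$ by $y\varphi$. The resulting terms cancel, because
\[
(\sigma\cdot\nabla\theta)(\sigma\cdot y)+(\sigma\cdot y)(\sigma\cdot\nabla\theta)=2y\cdot\nabla\theta .
\]
When $\pi^a$ differentiates $\nabla\theta$, it produces a factor $t^{-1}$. So \eqref{b1} and \eqref{b2} yield
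\[
|R-\theta r|\lal t^{-1}(\eps+t^{-1})\,t^{-3/2}\big(|\nabla\theta|+|\nabla^2\theta|\big),
\]
and hence $\|R\|_{L^2}\lal\eps t^{-1}+t^{-2}$.

Since $H^a$ is self-adjoint, \eqref{weq} gives
\[
\frac d{dt}\Re(\Theta,w)=\Im(\Theta,V_1\psi^a)+\Im(\Theta,g)-\Im(R,w).
\]
The key point is that $\Im(\theta\psi^a,V_1\psi^a)=0$, because $\theta$ and $V_1$ are real. What is left of the first term is $\eps^2\Im(\zeta,V_1\eta)$, whose modulus is $\lal t^{-2}X$. We integrate in time and use \eqref{g}. Finally we remove the corrector, at the cost $\eps\|\zeta\|_{L^2}X$. This bounds \eqref{dual} by $C\ell^C\Gamma$, uniformly in $h$, and proves the claim.

\medskip
\noindent\underline{Conclusion.} The commutators of $H^a$ with spatial derivatives involve only derivatives of $A^a$ and $V^a$. These are $\lal\eps t^{-1}+t^{-2}$ by \eqref{Aa} and \eqref{b1}. The $H^s$ energy estimate for \eqref{weq}, combined with \eqref{g} and \eqref{Vpsi}, gives
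\[
X(t)\lal\eps^4+\int_1^t\Big(\big(\eps t'^{-1}+t'^{-2}\big)X+t'^{-1}\mu+\|g\|_{H^s}\Big)dt'\lal\Gamma(t).
\]
For small $\eps$ the term $C\ell^C\eps^{1/8}X$ can be absorbed on the left. Hence $X\le C\ell^C\Gamma_0$, where $\Gamma_0=\eps^4+\int_1^tt'^{-3/2}X\,dt'$. Then $\Gamma_0'\le Ct^{-3/2}\ell^C\Gamma_0$, so $\Gamma_0\lesssim\eps^4$ and $X\lal\eps^4$. This improves \eqref{boot}, and the solution therefore exists on all of $I_\eps$. The bound on $\mathsf A$ follows from \eqref{Y}.
\end{proof}

\subsection{The Pauli equations}

\begin{proposition}\label{propP}
Consider one of the three models, or Pauli$_2$-Darwin without $W$. Let $\phi$ be its phase and $a$ its formal solution. If $N$ is large enough and $\eps$ small enough, the equation has a unique $H^s$ solution $u$ on $I_\eps$ with datum $u_0$, and $\|u-\cU_{\phi^N}a^N\|_{H^s}\le\eps^5$.
\end{proposition}

\begin{proof}
Each equation has the form
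\[
i\partial_tu=\omega(p)u+\cB[u]u,\qquad\cB=\tfrac12(K\cdot p+p\cdot K)+L,
\]
with Hermitian matrices $K_j$ and $L$. For Pauli$_2$-Darwin,
\[
K=-\eps A+\tfrac{\eps^2}4\sigma\times\nabla V,\qquad L=V+\tfrac{\eps^2}2|A|^2-\tfrac\eps2\sigma\cdot B+\eps^2\big(W-\tfrac18|u|^2\big).
\]
The other equations have fewer terms.

For $u$ in a bounded subset of $H^k$, $k\ge2$, and small $\eps$, equation \eqref{P2} is solved for $A\in Z^{k+1}$ by a Neumann series. By \eqref{prod} and \eqref{ell}, the map $u\mapsto(K,L)$ is Lipschitz from this subset to $Z^{k+1}\times Z^k$. The operator $\omega(p)+\cB$ is symmetric. Its commutators with derivatives of order at most $k$ map $H^k$ to $L^2$, with norm controlled by that of $(K,L)$ in either $Z^{k+1}\times Z^k$ or $W^{k+1,\infty}$. The usual iteration, bounded in $H^s$ and contracting in $H^{s-1}$, thus gives a unique local solution. It continues while its $H^s$ norm stays in the given bounded range (see also \cite{GMM} for the first order models).

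Let $u^a=\cU_{\phi^N}a^N$. By \eqref{sharp} and \eqref{riesz}, the Neumann series for $A[u^a]$ also converges in $W^{s+2,\infty}$, and
\[
\|(K,L)[u^a]\|_{W^{s+1,\infty}}\lesssim t^{-1},\qquad\|u^a\|_{W^{s+1,3}\cap W^{s+1,\infty}}\lesssim t^{-1/2},\qquad \|u^a\|_{H^s}\lesssim1 .
\]
Truncating that series at order $\eps^N$, we see that $u^a$ solves the equation up to an error $\lal\eps^N$ in $H^s$.

Let $X=\|u-u^a\|_{H^s}$. While $X\le1/t$, \eqref{ell} gives
\[
\|K[u]-K[u^a]\|_{Z^{s+1}}+\|L[u]-L[u^a]\|_{Z^s}\lesssim t^{-1/2}X+X^2\lesssim t^{-1/2}X .
\]
By \eqref{prod}, $\|(\cB[u]-\cB[u^a])u^a\|_{H^s}\lesssim X/t$. For $\eps\le\eps(N)$ the energy estimate therefore reads
\[
X'\le C_0t^{-1}X+\eps^{N-1},\qquad X(1)\le\eps^{N-1}.
\]
Here $C_0$ does not depend on $N$, because the constants in \eqref{sharp} do not. So $X\le\eps^{N-1}t^{C_0+1}$. If $N\ge4C_0+11$, this is at most $\eps^5\le1/(2t)$ on $I_\eps$, which closes the argument.
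\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{secproof}

Existence and uniqueness are contained in Propositions \ref{propDM} and \ref{propP}. Let $u$ be the solution of one of the three models, and let $m\in\{2,4\}$ be as in Theorem \ref{thm2}. Denote by $\phi$ and $\phi'$ the truncated phases of Dirac-Maxwell and of the model.

\medskip
\noindent\underline{The amplitudes agree modulo $\eps^m$.} Let $a$ be the formal amplitude of $\varphi$. Then $(1+\frac{\eps^2}8\hat p^2)a$ agrees modulo $\eps^m$ with the formal amplitude of the model. For $m=2$ this is the last assertion of Lemma \ref{lemformal}. For $m=4$, the two phases agree modulo $\eps^4$ by \eqref{phases}, and so do the operators \eqref{hats} and the data. The statement then follows from Lemma \ref{lemFW} and the uniqueness in Lemma \ref{lemlin}.

Let $\bar a$ be the common truncation, which is $a_0$ if $m=2$ and has the form $a_0+\eps^2\bar a_1$ if $m=4$. Propositions \ref{propDM} and \ref{propP} give
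\begin{equation}\label{final}
\|u^{\FW}-\cU_\phi\bar a\|_{H^{s-2}}+\|u-\cU_{\phi'}\bar a\|_{H^s}\lal\eps^m\qquad\text{on }I_\eps.
\end{equation}
By \eqref{phases}, $\phi-\phi'=\eps^mQ$, where $Q$ is a real polynomial in $(\eps,y)$ with $Q|_{\eps=0}=\pm|y|^{m+2}/(4m)$. Thus
\begin{equation}\label{factor}
\cU_\phi\bar a=e^{it\eps^mQ(x/t)}\,\cU_{\phi'}\bar a .
\end{equation}

\medskip
\noindent\underline{The error bounds.} The function $e^{it\eps^mQ(x/t)}-1$ and its spatial derivatives are bounded by $C\eps^mt\la y\ra^C$. The function $\cU_{\phi'}\bar a$ satisfies \eqref{sharp}, by the same proof. Since $\ell^C\lesssim t$, \eqref{final} gives
\[
\|u^{\FW}-u\|_{H^{s-2}}\lesssim\eps^mt.
\]
This proves \eqref{rates} and Theorem \ref{thm2}(i). The factor in \eqref{factor} cancels in the charge and spin densities, so \eqref{final} also proves Theorem \ref{thm2}(iii).

\medskip
\noindent\underline{Breakdown.} At $t=\tau\eps^{-m}$, \eqref{final} and \eqref{factor} give
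\[
\|u^{\FW}-u\|_{L^2}=\|(e^{i\tau Q}-1)a_0(t)\|_{L^2}+o(1).
\]
Theorem \ref{thm2}(ii) follows from Lemma \ref{lema0} and dominated convergence. The limit is positive if $u_0\ne0$, because the weight multiplying $n_\infty$ vanishes only on a null set.

\medskip
\noindent\underline{The magnetic field.} Let $I=[1,T]$. By \eqref{At}, Proposition \ref{propDM} and the embedding $H^{s-1}\subset L^\infty$, the Dirac-Maxwell field is $\eps\nabla\times A_*+O(\eps^3)$ on compact sets. For each model, \eqref{final} gives $u=v+O(\eps^2)$ in $H^s$. By \eqref{P2}, \eqref{ell} and $\nabla\times\PP=\nabla\times$, its field is also $\eps\nabla\times A_*+O(\eps^3)$.

\medskip
\noindent\underline{Necessity of $W$.} The equations with and without $W$ have the same phase and the same leading amplitude. The difference $b$ of their amplitudes of order $\eps^2$ solves \eqref{lin} with $b(1)=0$ and $f=t\,W[v]\,a_0$. If $W[u_0]u_0\ne0$, then $\partial_tb(1)\ne0$. Hence $b(t_1)\ne0$ for some $t_1\in(1,T]$. By Proposition \ref{propP} and \eqref{rates},
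\[
\|(u^{\FW}-\tilde u)(t_1)\|_{L^2}=\eps^2\|b(t_1)\|_{L^2}+O(\eps^4).
\]
This completes the proof of both theorems.\qed

\end{document}
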